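\documentclass{scrartcl}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\later}{{\blacktriangleright}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{Daggers and Traces without Beki\v{c}:\\
A Short Proof of the Guarded Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milius and Litak proved that guarded traces and guarded Conway operators
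are in bijection on every cartesian category with a pointed endofunctor.
We give a short proof of their theorem, with the same hypotheses and the
same two constructions. It rests on one equation linking trace and dagger.
Under this equation, the two sides of the vanishing axiom turn into the two
sides of the double dagger identity. The Beki\v{c} identity, which the
original proof must first derive, is not needed. It follows afterwards as
a corollary, as does the correspondence for uniform operators.
\end{abstract}

\section{Introduction}

A cyclic definition can be interpreted in a category with products either
\begin{itemize}
\item by a \emph{fixpoint operator}, or dagger, which solves a recursive
  equation~\cite{be93}, or
\item by a \emph{trace}, which feeds one output of a morphism back into one
  of its inputs~\cite{jsv96}.
\end{itemize}
By a theorem of Hasegawa and Hyland, traces correspond exactly to daggers
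satisfying the Conway axioms~\cite{h97,h99}. C\u{a}z\u{a}nescu and
\c{S}tef\u{a}nescu~\cite{cs94} had earlier related feedback and iteration in
algebraic theories. Variants are known for Freyd categories~\cite{bh03} and
for partial operators on abstractly guarded categories~\cite{gs18}.

We are concerned with recursion guarded by a ``later'' modality
$\later$~\cite{n00,bmss12}. Milius and Litak formulated both sets of axioms
in this setting and proved that the correspondence
persists~\cite[Theorem~4.5]{ml17}.\footnote{Numbers of statements
in~\cite{ml17} refer to the arXiv version.} They ask only that $\later$ be a
pointed endofunctor, so the classical theorem is the case
$\later=\mathsf{Id}$. Their proof, the only one we know in this generality,
follows Hasegawa's~\cite{h99}. Its hardest part is the vanishing axiom, which
compares two nested traces with one trace over a product. They first derive
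a guarded Beki\v{c} identity, which solves a system of two equations one
variable at a time~\cite[Proposition~3.10]{ml17}. They then identify the
components of that solution inside the nested trace. In the opposite
direction, a separate calculation gives the double dagger identity.

We avoid solving the system at all. Let both recursion variables range over
the \emph{whole} codomain of the morphism being traced, each being projected
to the component it needs. The two variables then have the same type, and
nested and simultaneous recursion differ only by a diagonal. This is the
situation of the double dagger identity. The change of variables is expressed
by a single equation, called~\eqref{K} below, and the three calculations just
mentioned are replaced by the two lines \eqref{eq:nested} and
\eqref{eq:joint}. The composition, sliding and right-tightening axioms follow
from~\eqref{K} by substitution.

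Several ingredients are not new. The second formula in~\eqref{eq:inst}, a
special case of~\eqref{K}, is a standard way to define an unguarded trace.
Its guarded form is Lemma~B.2 of~\cite{ml17}, which is applied there to
uniformity and to functors but not to vanishing. The calculation
in Section~\ref{sec:trdag} is a shortened rearrangement of their Lemma~B.1,
itself adapted from~\cite{h99}. As we recall them, \cite{cs94} already
matches unguarded axioms individually under a fixed translation, and
Erk\"ok~\cite{e02} relates vanishing to a double dagger law for value
recursion. We cite these two works from memory and claim no priority for
the unguarded case. Our contribution is the proof of the guarded theorem
through Lemma~\ref{lem:link}. It uses no result from the literature.

Sections~\ref{sec:fix} and~\ref{sec:tr} give the definitions and state the
theorem, and Section~\ref{sec:proof} contains the entire proof.
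Section~\ref{sec:cons} draws some consequences, and
Section~\ref{sec:conc} concludes.

\subsection{Notational Conventions}

Projections are written $\pi_\ell,\pi_r$, the diagonal is $\Delta$, and $!$
is the morphism into the terminal object~$1$. We put
$\can=\pair{\later\pi_\ell,\later\pi_r}$, so that
\begin{equation}\label{eq:can}
  \can\cdot\later\pair{u,v}=\pair{\later u,\later v}.
\end{equation}
An object also stands for its identity morphism, and associativity
isomorphisms are suppressed. Equations that only rearrange products are
sometimes checked on generalized elements.

\section{Guarded Fixpoint Operators}\label{sec:fix}

In this section we fix the setting and recall the guarded Conway axioms.

\begin{assumption}
Throughout, $\cC$ is a category with finite products,
$\later\colon\cC\to\cC$ is a functor, and $p\colon\mathsf{Id}\to\later$ is a
natural transformation. The functor need not preserve products.
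\end{assumption}

For $f\colon\later X\times A\to W$ and $u\colon Z\to X$ we abbreviate
\[
  f[u]=f\cdot(\later u\times A)\colon\ \later Z\times A\to W .
\]
The rules $f[\id]=f$, $f[u][u']=f[u\cdot u']$ and
$(g\cdot f)[u]=g\cdot f[u]$ will be used without comment. For
$s\colon A\to Z$, naturality of $p$ gives
\begin{equation}\label{eq:nat}
  f[u]\cdot\pair{p_Z\cdot s,A}=f\cdot\pair{p_X\cdot u\cdot s,A}.
\end{equation}

\begin{definition}[\cite{ml17}]\label{def:conway}
The triple $(\cC,\later,\dagger)$ is a \emph{guarded Conway category} if
$\dagger$ is a family of maps $\cC(\later X\times A,X)\to\cC(A,X)$ with the
following properties.
\begin{enumerate}
\item \textbf{Fixpoint identity ($\dagger$).}
  For $f\colon\later X\times A\to X$,
  \[ f^\dagger=f\cdot\pair{p_X\cdot f^\dagger,A}. \]
\item \textbf{Parameter identity (P).}
  For $f\colon\later X\times A\to X$ and $g\colon A'\to A$,
  \[ (f\cdot(\later X\times g))^\dagger=f^\dagger\cdot g. \]
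\item \textbf{Composition identity (C).}
  For $f\colon\later X\times A\to Z$ and $g\colon Z\to X$,
  \[ (g\cdot f)^\dagger=g\cdot f[g]^\dagger. \]
\item \textbf{Double dagger identity ($\dagger\dagger$).}
  For $f\colon\later X\times\later X\times A\to X$,
  \[ f^{\dagger\dagger}=(f\cdot(\Delta\times A))^\dagger. \]
\end{enumerate}
Here and below, $f[g]^\dagger$ means $(f[g])^\dagger$.
\end{definition}

\section{Guarded Trace Operators}\label{sec:tr}

We next recall guarded traces and the two passages between traces and
daggers.

\begin{definition}[\cite{ml17}]\label{def:trace}
The triple $(\cC,\later,\Tr)$ is a \emph{guarded traced category} if $\Tr$ is
a family of maps
\[
  \Tr^X_{A,B}\colon\cC(\later X\times A,X\times B)\to\cC(A,B)
\]
with the following properties. Indices are omitted when the types
determine them.
\begin{enumerate}
\item \textbf{Vanishing (V1).} For $g\colon\later 1\times A\to B$,
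  \[ \Tr^1\pair{!,g}=g\cdot\pair{p_1\cdot{!},A}. \]
  \textbf{(V2).} For
  $f\colon\later X\times\later Y\times A\to X\times Y\times B$,
  \[ \Tr^Y(\Tr^X(f))=\Tr^{X\times Y}(f\cdot(\can\times A)). \]
\item \textbf{Superposing (S).} For $f\colon\later X\times A\to X\times B$
  and every object $C$,
  \[ \Tr^X(f\times C)=\Tr^X(f)\times C. \]
\item \textbf{Yanking (Y).} For
  $c=\pair{\pi_r,\pi_\ell}\colon\later X\times X\to X\times\later X$,
  \[ \Tr^X(c)=p_X. \]
\item \textbf{Left-tightening (Lt).}
  For $f\colon\later X\times A\to X\times B$ and $g\colon A'\to A$,
  \[ \Tr^X(f\cdot(\later X\times g))=\Tr^X(f)\cdot g. \]
\item \textbf{Right-tightening (Rt).}
  For $f\colon\later X\times A\to X\times B$ and $g\colon B\to B'$,
  \[ \Tr^X((X\times g)\cdot f)=g\cdot\Tr^X(f). \]
\item \textbf{Sliding (Sl).}
  For $f\colon\later X\times A\to Z\times B$ and $g\colon Z\to X$,
  \[ \Tr^X((g\times B)\cdot f)=\Tr^Z(f[g]). \]
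\end{enumerate}
\end{definition}

\begin{construction}[{\cite[Construction~4.4]{ml17}}]\label{con}
\leavevmode
\begin{enumerate}
\item Given $\Tr$, put $f^{\dagger_\Tr}=\Tr^X\pair{f,f}$ for
  $f\colon\later X\times A\to X$.
\item Given $\dagger$, write a morphism $\later X\times A\to X\times B$ as a
  pair $\pair{f,g}$ and put
  \[ \Tr_\dagger\pair{f,g}=g\cdot\pair{p_X\cdot f^\dagger,A}. \]
\end{enumerate}
\end{construction}

\begin{theorem}[Milius and Litak]\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $(\cC,\later,\Tr)$ is a guarded traced category, then
  $(\cC,\later,\dagger_\Tr)$ is a guarded Conway category and
  $\Tr_{\dagger_\Tr}=\Tr$.
\item If $(\cC,\later,\dagger)$ is a guarded Conway category, then
  $(\cC,\later,\Tr_\dagger)$ is a guarded traced category and
  $\dagger_{\Tr_\dagger}=\dagger$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

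We begin with a lemma that serves both directions.

\subsection{Linked Operators}

Let $\dagger$ and $\Tr$ be families of maps with the types in
Definitions~\ref{def:conway} and~\ref{def:trace}, not assumed to satisfy any
axiom. Call them \emph{linked} if
\begin{equation}\label{K}
  \Tr^X(\pair{u,v}\cdot f)=v\cdot f[u]^\dagger \tag{K}
\end{equation}
for all $f\colon\later X\times A\to Z$, $u\colon Z\to X$ and
$v\colon Z\to B$. In words, to feed back the part $u$ of the output of $f$
and observe the part $v$, one solves for the whole output and then
applies~$v$. Taking for $u,v$ two identities, or the two projections of
$X\times B$, gives
\begin{equation}\label{eq:inst}
  f^\dagger=\Tr\pair{f,f}
  \qquad\text{and}\qquad
  \Tr(f)=\pi_r\cdot f[\pi_\ell]^\dagger
\end{equation}
for $f$ with codomain $X$ and $X\times B$, respectively.

\begin{lemma}\label{lem:link}
Let $\dagger$ and $\Tr$ be linked.
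\begin{enumerate}
\item The axioms \textup{(C)}, \textup{(Rt)} and \textup{(Sl)} hold.
\item \textup{(P)} is equivalent to \textup{(Lt)}.
\item If \textup{(P)} holds, then $(\dagger\dagger)$ is equivalent to
  \textup{(V2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
1.~With $f$ and $g$ as in the respective axiom, \eqref{K} and
\eqref{eq:inst} give
\begin{align*}
  (g\cdot f)^\dagger
    &=\Tr(\pair{g,g}\cdot f)=g\cdot f[g]^\dagger,\\
  \Tr((X\times g)\cdot f)
    &=\Tr(\pair{\pi_\ell,g\cdot\pi_r}\cdot f)
     =g\cdot\pi_r\cdot f[\pi_\ell]^\dagger=g\cdot\Tr(f),\\
  \Tr((g\times B)\cdot f)
    &=\Tr(\pair{g\cdot\pi_\ell,\pi_r}\cdot f)
     =\pi_r\cdot f[g][\pi_\ell]^\dagger=\Tr(f[g]).
\end{align*}

2.~Both axioms say that the operator is natural in $A$. The maps
$f\mapsto\pair{f,f}$ and $f\mapsto f[\pi_\ell]$ are natural in $A$, and so is
postcomposition with $\pi_r$. By~\eqref{eq:inst}, each operator therefore
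inherits naturality in $A$ from the other.

3.~Given $f\colon\later X\times\later Y\times A\to Z$ and
$\pair{u,v,w}\colon Z\to X\times Y\times B$, put
\[
  F=f\cdot(\later u\times\later v\times A)\colon\
  \later Z\times\later Z\times A\to Z .
\]
We evaluate both sides of (V2) at $\pair{u,v,w}\cdot f$. Applying \eqref{K}
twice, the first time with parameter object $\later Y\times A$, and then (P),
we get
\begin{equation}\label{eq:nested}
  \Tr^Y(\Tr^X(\pair{u,v,w}\cdot f))
  =\Tr^Y(\pair{v,w}\cdot f[u]^\dagger)
  =w\cdot(f[u]^\dagger\cdot(\later v\times A))^\dagger
  =w\cdot F^{\dagger\dagger}.
\end{equation}
Applying \eqref{K} once, together with \eqref{eq:can}, we get
\begin{equation}\label{eq:joint}
  \Tr^{X\times Y}(\pair{u,v,w}\cdot f\cdot(\can\times A))
  =w\cdot(f\cdot(\pair{\later u,\later v}\times A))^\dagger
  =w\cdot(F\cdot(\Delta\times A))^\dagger.
\end{equation}
To obtain (V2) from $(\dagger\dagger)$, let $u,v,w$ be the projections of
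$Z=X\times Y\times B$. To obtain $(\dagger\dagger)$ from (V2), let $u,v,w$
all be the identity of $Z$.
\end{proof}

\subsection{From Trace to Dagger}\label{sec:trdag}

Let $(\cC,\later,\Tr)$ be guarded traced and let $\dagger=\dagger_\Tr$. The
two operators are linked, since by (Rt) and (Sl)
\[
  \Tr^X(\pair{u,v}\cdot f)
  =v\cdot\Tr^X((u\times Z)\cdot\pair{f,f})
  =v\cdot\Tr^Z\pair{f[u],f[u]}
  =v\cdot f[u]^\dagger .
\]
Lemma~\ref{lem:link} yields (P), (C) and $(\dagger\dagger)$.

To prove $\Tr=\Tr_\dagger$, take
$\pair{f,g}\colon\later X\times A\to X\times B$ and give $f$ and $g$ separate
copies of the feedback input:
\[
  k=(f\times B)\cdot(\later X\times\pair{\pi_r,g})\colon\
  \later X\times\later X\times A\to X\times B .
\]
On elements, $k(x,y,a)=(f(x,a),g(y,a))$. By \eqref{eq:can} we have
$\pair{f,g}=(k\cdot(\can\times A))[\Delta]$. Hence
\begin{align*}
  \Tr^X\pair{f,g}
  &=\Tr^{X\times X}((\Delta\times B)\cdot k\cdot(\can\times A))
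    &&\text{by (Sl)}\\
  &=\Tr^X\bigl(\Tr^X((\pair{f,f}\times B)\cdot
      (\later X\times\pair{\pi_r,g}))\bigr)
    &&\text{by (V2)}\\
  &=\Tr^X((f^\dagger\times B)\cdot\pair{\pi_r,g})
    &&\text{by (Lt), (S)}\\
  &=\Tr^X((X\times g)\cdot(c\times A)\cdot
      (\later X\times\pair{f^\dagger,A}))\\
  &=g\cdot(\Tr^X(c)\times A)\cdot\pair{f^\dagger,A}
    &&\text{by (Rt), (Lt), (S)}\\
  &=g\cdot\pair{p_X\cdot f^\dagger,A}
    &&\text{by (Y).}
\end{align*}
In the unlabelled step, both morphisms under the trace send $(y,a)$ to
$(f^\dagger(a),g(y,a))$. Thus $\Tr=\Tr_\dagger$. The case $g=f$ is the
fixpoint identity, which completes part~1 of the theorem.

\subsection{From Dagger to Trace}\label{sec:dagtr}

Let $(\cC,\later,\dagger)$ be a guarded Conway category and let
$\Tr=\Tr_\dagger$. The two operators are linked, since
\begin{align*}
  \Tr^X(\pair{u,v}\cdot f)
  &=v\cdot f\cdot\pair{p_X\cdot(u\cdot f)^\dagger,A}
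    &&\text{by definition}\\
  &=v\cdot f[u]\cdot\pair{p_Z\cdot f[u]^\dagger,A}
    &&\text{by (C), \eqref{eq:nat}}\\
  &=v\cdot f[u]^\dagger
    &&\text{by $(\dagger)$.}
\end{align*}
So $\dagger_\Tr=\dagger$ by \eqref{eq:inst}, and Lemma~\ref{lem:link} yields
(Rt), (Sl), (Lt) and (V2). The other three axioms are read off from the
definition of $\Tr_\dagger$.

(V1) holds because ${!}^\dagger$ has codomain $1$ and therefore equals $!$.

For (Y), the fixpoint identity gives $\pi_r^\dagger=\id_X$, whence
$\Tr\pair{\pi_r,\pi_\ell}=\pi_\ell\cdot\pair{p_X,X}=p_X$.

For (S), write
$\pair{f,g}\times C=\pair{f\cdot(\later X\times\pi_\ell),\,g\times C}$ with
$\pi_\ell\colon A\times C\to A$. By (P),
\[
  \Tr(\pair{f,g}\times C)
  =(g\times C)\cdot\pair{p_X\cdot f^\dagger\cdot\pi_\ell,A\times C}
  =\Tr\pair{f,g}\times C .
\]
This proves part~2, and with it Theorem~\ref{thm:main}.\qed

\begin{remark}
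Section~\ref{sec:trdag} does not use (V1), and Section~\ref{sec:dagtr}
recovers it. So (V1) follows from the other axioms, as is known for unguarded
traces~\cite{h09}.
\end{remark}

\section{Consequences}\label{sec:cons}

In this section $\dagger$ and $\Tr$ correspond as in Theorem~\ref{thm:main}.
We recover the results that accompany the theorem in~\cite{ml17}.

\subsection{The Beki\v{c} Identity}

The following is \cite[Proposition~3.10]{ml17}, in the form of their
Remark~3.11.

\begin{corollary}
For $\pair{f,g}\colon\later X\times\later Y\times A\to X\times Y$, put
$e=g\cdot\pair{p_X\cdot f^\dagger,\later Y\times A}$. Then
\[
  (\pair{f,g}\cdot(\can\times A))^\dagger
  =\pair{f^\dagger\cdot\pair{p_Y\cdot e^\dagger,A},\,e^\dagger}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:inst} and (V2), the left-hand side is
$\Tr^Y(\Tr^X\pair{f,g,f,g})$. By $\Tr=\Tr_\dagger$ and $(\dagger)$, this is
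$\Tr^Y\pair{e,f^\dagger,e}$. The same two facts turn the latter into the
right-hand side.
\end{proof}

\subsection{Uniformity and Morphisms}

\begin{definition}
Fix $h\colon X\to X'$. The dagger is \emph{uniform for $h$} if
$h\cdot f=f'[h]$ implies $h\cdot f^\dagger=(f')^\dagger$ for all
$f\colon\later X\times A\to X$ and $f'\colon\later X'\times A\to X'$. The
trace is \emph{uniform for $h$} if $(h\times B)\cdot e=e'[h]$ implies
$\Tr^X(e)=\Tr^{X'}(e')$ for all $e\colon\later X\times A\to X\times B$ and
$e'\colon\later X'\times A\to X'\times B$.
\end{definition}

Quantified over all $h$, the next statement is \cite[Theorem~4.7]{ml17}. For
a single $h$ it is the refinement left to the reader in their Remark~4.8, where
the unguarded case is credited to Hasegawa.

\begin{corollary}
The dagger is uniform for $h$ if and only if the trace is.
\end{corollary}

\begin{proof}
Suppose the trace is uniform for $h$, and let $h\cdot f=f'[h]$. Then
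$(h\times X')\cdot\pair{f,h\cdot f}=\pair{f',f'}[h]$. Hence
$(f')^\dagger=\Tr\pair{f,h\cdot f}$, which is $h\cdot f^\dagger$
by~\eqref{K}.

Suppose the dagger is uniform for $h$, and let
$(h\times B)\cdot\pair{f,g}=\pair{f',g'}[h]$. Then
$h\cdot f^\dagger=(f')^\dagger$ and $g=g'[h]$, so \eqref{eq:nat} gives
\[
  \Tr\pair{f,g}=g'[h]\cdot\pair{p_X\cdot f^\dagger,A}
  =g'\cdot\pair{p_{X'}\cdot(f')^\dagger,A}=\Tr\pair{f',g'}.\qedhere
\]
\end{proof}

Finally, consider a functor between two guarded Conway categories that
preserves finite products, $\later$ and~$p$. Construction~\ref{con} expresses
each operator through the other using only this structure. The functor
therefore preserves the dagger if and only if it preserves the trace. This
gives the isomorphism between the (2-)categories of guarded Conway and guarded
traced categories~\cite[Corollary~4.10]{ml17}, which leaves functors and
natural transformations unchanged.

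\section{Conclusions and Future Work}\label{sec:conc}

Once trace and dagger are linked by~\eqref{K} and are natural in the
parameter, vanishing (V2) and the double dagger identity are the same
equation. This part of the proof does not involve the point~$p$, and it
removes the Beki\v{c} identity from the correspondence theorem. One may ask
whether the same argument applies to the partial operators of Goncharov and
Schr\"oder~\cite{gs18}. There every intermediate morphism would have to be
shown guarded, which we have not attempted.

\end{document}
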